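\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\cal X}}
\newcommand{\Loc}{{\rm Loc}}

\begin{document}
\title{Spectral description of primitive local systems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $R$ be a skew field. Goncharov and Kontsevich described generic framed $R$-local systems on a decorated surface by flat line bundles on graphs. We replace genericity by an exact condition. Consider local systems of any rank whose flags at consecutive special points are opposite, on a surface of any genus with enough marked points. We construct finitely many charts, each a stack of flat line bundles on a graph. A local system lies in one of them if and only if it is not a direct image from an unramified cover, connected or not.

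Over $\C$, for such surfaces without punctures and with at least two special points on each boundary circle, our charts are cluster tori, and no other cluster torus contains any further point. This determines the cluster deep locus.
\end{abstract}

\section{Introduction}

{\bf Summary}. Sections \ref{S2} and \ref{S3} are linear algebra over a skew field. They introduce a version of Gaussian elimination for braids drawn on a surface, and determine when some order of pivots succeeds. Section \ref{S4} translates the answer to local systems. Section \ref{S5} treats the cluster structure. Only there do we rely on outside results, apart from the Bruhat decomposition.

\subsection{The main results}

\paragraph{1. Framed local systems.}
Fix $m\geq2$ and a skew field $R$. We use right $R$-vector spaces. Let $\bS$ be a connected decorated surface: an oriented surface with punctures, and with at least one special point on each boundary circle. A {\it framed local system} is a rank $m$ local system on $\bS$ with a flat flag near every puncture and special point. They form a stack $\X_{m,\bS}$.

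The main theorem of Goncharov and Kontsevich \cite{GK} gives open embeddings
$$\Loc_1(\Gamma)\hookrightarrow\X_{m,\bS},$$
where $\Loc_1(\Gamma)$ is the stack of flat line bundles on a suitable graph $\Gamma$. For the graph of an ideal triangulation, the image consists of local systems with a generic triple of flags on every triangle. It lies in the open substack $\X^\circ_{m,\bS}$ where the flags at the two ends of each boundary interval are opposite. We ask which points of $\X^\circ_{m,\bS}$ have a description by a line bundle.

\begin{definition}
Let $V$ be the space of flat sections of a framed local system on the universal cover, equipped with all lifts of the flags. A {\em splitting} is a decomposition $V=\oplus_\alpha V_\alpha$ such that each subspace of each flag is the sum of its intersections with the $V_\alpha$. The local system is {\em primitive} if it has no splitting with two or more non-zero summands.
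\end{definition}

Two opposite flags determine $m$ lines, and a splitting is then a partition of these lines. So in the presence of such a pair there is a unique finest splitting, whose summands are permuted by $\pi_1(\bS)$. Thus a point of $\X^\circ_{m,\bS}$, for $\bS$ with boundary, is imprimitive exactly when it is a direct image from an unramified cover of degree $>1$. Disconnected covers account for direct sums.

\paragraph{2. Spectral description of primitive local systems.}
Call $\bS$ {\it ample} if it has non-empty boundary, and the following two conditions hold.
\begin{itemize}
\item The number of circles with exactly one special point is at most the number of punctures plus the number of circles with an even number of special points.
\item If there is only one boundary circle, with $n$ special points, and there are $p$ punctures, then $n+2p\geq4$. In genus zero, $n+2p\geq 3$ suffices.
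\end{itemize}
Call an ample surface {\it basic} if it has no punctures and no circles with exactly one special point. There is no restriction on the genus, or on its size relative to $m$.

By a {\it spectral chart} we mean a fully faithful functor $\Loc_1(\Gamma)\to\X^\circ_{m,\bS}$, for a finite graph $\Gamma$, whose image is defined by the successive invertibility of finitely many matrices.

\begin{theorem}\label{A}
Let $\bS$ be ample. There is an explicit finite collection of spectral charts, independent of $R$, such that an object of $\X^\circ_{m,\bS}(R)$ lies in one of them if and only if it is primitive. If $\bS$ is basic, any two of these charts are connected by non-commutative mutations.
\end{theorem}

Mutations are defined in Section \ref{S2}. The proof also applies to Stokes data with enough half twists, see Corollary \ref{Stokes}. On a closed surface it replaces genericity on all triangles by a condition on one arc.

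\begin{corollary}\label{closed}
Let $\bS$ be closed, with at least three punctures. Suppose that a primitive framed local system has opposite flags along some simple arc joining two distinct punctures. Then it lies in a spectral chart.
\end{corollary}

\paragraph{3. The deep locus.}
Let $R=\C$ and let $\bS$ be basic. We present $\X^\circ_{m,\bS}$ as the quotient of an affine variety $Z$ by a torus, and identify $Z$ with a double Bott--Samelson cell of a Kac--Moody group. So $Z$ is a cluster variety \cite{SW}. Its atlas is compared with the one of Fock and Goncharov \cite{FG} at the end of Section \ref{S5}. The {\it deep locus} is the complement of the union of all cluster tori, usually infinite in number.

\begin{theorem}\label{B}
For a basic surface, the charts of Theorem \ref{A} come from cluster tori of $Z$. The deep locus of $Z$ is exactly the locus of imprimitive local systems. Its codimension is at least $(m-1)t$, where $t$ is the number of triangles in an ideal triangulation of $\bS$.
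\end{theorem}

For $m\geq3$ there are deep points with no symmetry. Let $\bS$ have genus at least two and an even number of special points on each circle. Take a cover of degree $m$, trivial along the boundary, with monodromy group $S_m$. Push forward a line bundle, and frame the result by coordinate flags, alternating between an order of the sheets and its reverse. This object $F$ is imprimitive. Its automorphisms are scalars. Moreover $F\otimes\chi\not\cong F$ for each non-trivial rank one local system $\chi$, since $\chi$ stays non-trivial on the cover.

\subsection{Comments}

\paragraph{1. Earlier work.}
For $m=2$ over $\C$, Allegretti and Bridgeland \cite{AB} proved that each non-degenerate framed local system is generic for some tagged triangulation. Deep points of rank two surface cluster algebras are studied in \cite{BM,T}. Castronovo, Gorsky, Simental and Speyer \cite{CGSS} conjectured that, for locally acyclic cluster varieties, the deep points are those with a non-trivial stabilizer under rescalings of cluster variables. They proved this in simply laced finite type and for ${\rm Gr}(3,n)$, and expected their method to extend to double Bott--Samelson varieties. Tyler \cite{T} proved it for locally acyclic surface type. Neville and Simental \cite{NS} found acyclic counterexamples. Our concern is arbitrary rank on surfaces with non-trivial topology, where non-Galois covers give an obstruction that stabilizers miss, and arbitrary skew fields.

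Pinching a crossing of a positive braid goes back to \cite{EHK}. The matrix form we use, with triangular matrices sliding along the braid, is that of \cite{CGGS,GSW}. Ordered arc systems like those of Section \ref{S4} occur in \cite{Au}. The planar argument in Section \ref{S3} is modelled on Poincar\'e's polyhedron theorem. The lifting of seeds in Section \ref{S5} follows the ideas of folding \cite{De} and graded mutation \cite{AO}.

\paragraph{2. What remains open.}
We expect the criterion of Theorem \ref{A} to hold for all surfaces with boundary that have an ideal triangulation. We do not prove it for non-ample ones, such as a torus with one boundary circle and one special point. For closed surfaces we obtain only the sufficient condition of Corollary \ref{closed}.

\section{Diagrams and pinching}\label{S2}

\paragraph{1. Diagrams.}
Take $N$ {\it lanes}, each consisting of $m$ positions ordered from top to bottom. A {\it diagram} is a sequence of blocks of two kinds.
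\begin{itemize}
\item A {\it one-lane block} is a word in $s_1,\dots,s_{m-1}$, acting on one lane.
\item A {\it two-lane block} involves two distinct lanes, an upper and a lower one. It begins with a {\it merge}, which stacks them into a {\it column} of $2m$ positions. It continues with a word in $s_1,\dots,s_{2m-1}$, and ends with a {\it split} back into the two lanes.
\end{itemize}
A lane which is not merged is a column by itself. The letters $s_i$ are called {\it crossings}. We also allow fixed invertible diagonal matrices as letters. Letters, merges and splits are the {\it steps} $1,\dots,T$, and time $t$ is the moment after step $t$.

A crossing between the positions $i,i+1$ of a lane $\ell$ has the {\it label} $(\ell,i)$. The middle crossings $s_m$ of a two-lane block $e$ have the label $e$. Following the positions through the crossings, we get $Nm$ {\it strands}.

Let $n$ be the number of crossings. A {\it point} $z\in R^n$ assigns to a crossing $j$, of the form $s_i$, the matrix $M_j=B_i(z_j)$. It acts on the positions $i,i+1$ of its column by
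\begin{equation}\label{LDU}
B(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}
\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix}
\begin{pmatrix}1&-z^{-1}\\0&1\end{pmatrix}=:LDU,
\end{equation}
where the factorization requires $z\neq0$. For a diagonal letter, $M_j$ is the letter itself. All matrices below are block diagonal with respect to the columns, and ``triangular'' refers to the order within each column.

The point $z$ is {\it non-degenerate} if there are invertible matrices $g_0,\dots,g_T$ as follows:
\begin{itemize}
\item $g_0$ is lower triangular, $g_T$ is upper triangular, and $g_t=g_{t-1}M_t$ at each letter;
\item at a merge, $g_t$ is block lower triangular with diagonal blocks $g_{t-1}$;
\item at a split, $g_{t-1}$ is block upper triangular with diagonal blocks $g_t$.
\end{itemize}
Block elimination makes this explicit. For each two-lane block $e$, the upper left $m\times m$ part $A_e$ of the product of its letters must be invertible. Say that this block contributes $A_e$ to its upper lane and the Schur complement of $A_e$ to its lower lane, and that a one-lane block contributes its product. Then, for each lane, the product of the contributions must be a lower triangular matrix times an upper triangular one. The $g_t$ are unique up to a common diagonal factor on the left.

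Everything is symmetric under reversal of time. One transposes the matrices, conjugates them by ${\rm diag}((-1)^i)$, and replaces $R$ by $R^{\rm op}$.

\paragraph{2. Pinching.}
For unitriangular $U$ and $L$, upper and lower respectively, we have
$$U B_i(z)=B_i(z+U_{i,i+1})\,U',\qquad B_i(z)L=L'B_i(z-L_{i+1,i}),$$
with $U',L'$ of the same kind. So we can {\it slide} $U$ forward in time. It changes the crossings by the first formula. It is conjugated by diagonal letters, is unchanged at a merge, and is replaced by its diagonal blocks at a split. Sliding is an action of the unitriangular group on the later entries $z_j$. Symmetrically, $L$ slides backward.

Let $z_a\neq0$. To {\it pinch} $a$, factor $M_a=LDU$ as in (\ref{LDU}), keep $D$ as a diagonal letter, slide $U$ forward to the end, and slide $L$ backward to the start. We get a point $z^a$ of a diagram in which $a$ is smoothed. We call $z_a$ the {\it pivot}. The sliding matrices $U_t$ $(t\geq a)$ and $L_t$ $(t<a)$ form the {\it wall} of $a$. The wall is {\it absorbed} at $b$ if $z^a_b\neq z_b$.

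The map $z\mapsto(z_a,z^a)$ is invertible, since sliding is a group action. The substitution
\begin{equation}\label{g}
g_t^a=g_tL_t\quad(t<a),\qquad g_t^a=g_tU_t^{-1}\quad(t\geq a)
\end{equation}
shows that $z$ is non-degenerate if and only if $z^a$ is.

\paragraph{3. The charts.}
Let $\omega$ be an order on the crossings. Denote by ${\cal U}_\omega$ the set of points for which all crossings can be pinched in this order. The pivots give a bijection ${\cal U}_\omega\to(R^\times)^n$, whose inverse is given by non-commutative Laurent polynomials. The points of ${\cal U}_\omega$ are non-degenerate, since the final diagram has only diagonal letters.

For a diagram without diagonal letters, the {\it gauge group} $(R^\times)^{Nm}$ acts by $z_j\mapsto\tau_p^{-1}z_j\tau_q$. Here $p,q$ are the strands entering $j$ from above and from below. Equivalently, $M_t\mapsto\tau_{t-1}^{-1}M_t\tau_t$, where the diagonal matrices $\tau_t$ follow the original strands. The factorization (\ref{LDU}) and sliding are equivariant, so the pivots transform by the same rule. Therefore
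\begin{equation}\label{chart}
{\cal U}_\omega/(R^\times)^{Nm}=\Loc_1(\Gamma),
\end{equation}
where the vertices of $\Gamma$ are the strands and its edges are the crossings.

Two charts are related by a {\it mutation} if they are the parts $\{x\neq0\}$ and $\{y\neq0\}$ of an open set
\begin{equation}\label{Y}
Y\cong\{(x,y)\in R^2:1+xy\neq0\}\times(R^\times)^{n-2}.
\end{equation}
With $M=-(1+xy)$ the transition reads $y=-x^{-1}(1+M)$, as for the two by two move of \cite{GK}.

\begin{lemma}\label{mut}
Any two charts ${\cal U}_\omega$ are connected by a chain of mutations.
\end{lemma}

\begin{proof}
Consider the move which swaps two consecutive entries $a,b$ of $\omega$, provided that no crossing remaining at that stage lies between them in time. These moves connect all orders. Indeed, orders with the same first entry are connected by induction, and one move changes the first entry to a neighbouring crossing.

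Let $a<b$. If their labels differ, the factor $U$ of $a$, slid up to $b$, commutes with the factor $L$ of $b$. So both orders give the same pivots and the same total sliding matrices, and the charts coincide.

If the labels agree, then on the two positions concerned the product from $a$ to $b$ is $B(z_a)\,{\rm diag}(d,d')B(z_b)$. Its corner entry is $z_adz_b-d'$. Let $Y$ be the locus where the earlier pivots and this entry are non-zero, and the later pinches succeed after we factor this product and slide. It has the form (\ref{Y}) with $x=z_a$ and $y=-dz_bd'^{-1}$. By uniqueness of the factorization, the two charts are $\{x\neq0\}$ and $\{y\neq0\}$.
\end{proof}

\section{Which crossings can be pinched}\label{S3}

\paragraph{1. Colourings.}
Draw each lane as a rectangle, with time running horizontally. During a two-lane block, glue the bottom of the upper lane to the top of the lower one. This gives a surface $P$ containing the strands. The columns are its vertical segments. On the universal cover $\widetilde P$ the columns form a tree, in which each lifted strand traces a path monotone in time. Hence:
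\begin{equation}\label{tree}
\mbox{\it Lifted strands sharing a column at two times share one at all times between.}
\end{equation}

A {\it colouring} is an equivalence relation on lifted strands, invariant under deck transformations. Its classes are {\it colours}. A point $z$ is {\it compatible} with it if the two strands of each lifted crossing with $z_j\neq0$ have the same colour. Let $\sim_z$ be the finest compatible colouring. A crossing is {\it internal} if its strands are $\sim_z$-equivalent, and {\it external} otherwise. Non-zero crossings are internal.

\begin{theorem}\label{pinch}
Let $z$ be non-degenerate. Some sequence of pinches removes exactly the internal crossings. Moreover, $z$ lies in some ${\cal U}_\omega$ if and only if it has no external crossings.
\end{theorem}

The order matters. For the word $s_1^3$ and $z=(1,1,0)$, pinching the first crossing leaves $(0,0)$, and we are stuck. Pinching the second one leaves $(0,-1)$, and we can finish.

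Given a colouring, a matrix entry in a lifted column is {\it pure} if its row and column correspond to strands of the same colour, and {\it mixed} otherwise. A matrix is pure, or mixed, if all its non-zero entries are. Compatibility says that all $M_t$ are pure, with rows read at time $t-1$ and columns at time $t$.

\begin{lemma}\label{col}
i) Let $z_a\neq0$. A colouring in which the two strands at $a$ have the same colour can be read on either the original or the pinched diagram. It is compatible with $z$ if and only if it is compatible with $z^a$.

ii) Let $z$ be non-degenerate and compatible with a colouring. Then $g_t$ is pure, with rows read at time $0$ and columns at time $t$.
\end{lemma}

\begin{proof}
i) The factors $L,D,U$ are pure. Sliding a pure matrix through pure letters yields pure letters and a pure matrix. The same applies to the inverse operation.

ii) The $g_t$ are obtained from the $M_t$ by products, inverses, passage to blocks and Gaussian elimination. All these preserve purity.
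\end{proof}

By i), an external crossing stays external after any pinch, and so can never be pinched. Thus the second claim of Theorem \ref{pinch} follows from the first.

Write $\sim_a$ for $\sim_{z^a}$. Call a non-zero crossing $a$ {\it safe} if the two smoothed strands at $a$ are $\sim_a$-equivalent, and {\it critical} otherwise. By i), pinching a safe crossing does not change the colouring. So the problem is to understand points with no safe crossings. From now on $z$ is non-degenerate.

\paragraph{2. Commuting idempotents.}
Let $a$ be a non-zero crossing and $\alpha$ a colour of $\sim_a$. In a lifted column at time $t$, let $\delta_t$ be the diagonal matrix with entries $1$ on the strands of colour $\alpha$, and $0$ elsewhere. Let $\pi$ be the similar matrix for the same positions at time $0$. Lemma \ref{col}(ii) for $z^a$, and (\ref{g}), give
\begin{equation}\label{Pi}
\Pi_t:=g_t^{-1}\pi g_t=
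\begin{cases}U_t^{-1}\delta_tU_t,&t\geq a,\\ L_t\delta_tL_t^{-1},&t<a.\end{cases}
\end{equation}
The matrices $\pi$ are diagonal with entries $0,1$, and $g_t$ does not depend on $a$. Hence {\it the idempotents $\Pi_t$, for all choices of $a$ and $\alpha$, commute.} This is how we use non-degeneracy.

\begin{lemma}\label{two}
If $a\neq b$ are critical, then $b$ is internal for $z^a$.
\end{lemma}

\begin{proof}
By symmetry let $a<b$. Suppose that $b$ is external for $z^a$, and fix a lift of $b$. Choose a colour of $\sim_a$ containing exactly one of its two strands, and let $\Pi$ be the corresponding idempotent. Choose $\Pi'$ in the same way for $\sim_b$.

The matrices $\Pi_{b-1},\Pi_b,\Pi'_b$ are upper triangular. Consider their $2\times2$ diagonal blocks at the positions of $b$. Write the block of $\Pi_b$ as $\left(\begin{smallmatrix}d&x\\0&d'\end{smallmatrix}\right)$, with $\{d,d'\}=\{0,1\}$. Conjugating by $B(z_b)$, we find that the lower left entry of the block of $\Pi_{b-1}$ is $-x$. So $x=0$. By (\ref{Pi}), the block of $\Pi'_b$ has the off-diagonal entry $\pm z_b^{-1}\neq0$. These two blocks do not commute, a contradiction.
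\end{proof}

\paragraph{3. Rigid points.}
Call $z$ {\it rigid} if all its non-zero crossings are critical.

\begin{lemma}\label{wall}
If $z$ is rigid, no wall is absorbed. So a pinch does not change the other entries of $z$.
\end{lemma}

\begin{proof}
Suppose that the forward wall of $a$ is first absorbed at $b$. Put $X_t=U_t-1$. The matrix $X_a$ is mixed for $\sim_a$. Before $b$, it is only conjugated by letters of $z^a$, or has blocks deleted. So $X_{b-1}$ is mixed. Its entry at the positions of $b$ is non-zero. Hence $b$ is external for $z^a$, and $z_b^a=0$. Then $z_b\neq0$, so $b$ is critical. This contradicts Lemma \ref{two}. Backward walls are symmetric.
\end{proof}

\begin{lemma}\label{inherit}
If $z$ is rigid and $z_c\neq0$, then $z^c$ is rigid.
\end{lemma}

\begin{proof}
Let $a\neq c$ be non-zero, say $a<c$. We first show that the wall of $a$ is not absorbed in $z^c$. Before step $c$ it is the same as in $z$. Let $1+X_t$ be the forward wall of $a$ in $z$, and let $U_t$ be the forward wall of $c$.

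Use the colouring $\sim_c$. The matrix $X:=X_{c-1}$ is pure, since $a$ is non-zero in $z^c$. Write $M_c=LDU$ with $L=1+K$. The elementary matrix $K$ is mixed, and $KXK=0$ because the wall of $a$ is not absorbed at $c$. Put $\widehat X_t=U_tX_tU_t^{-1}$ for $t\geq c$. Then
$$\widehat X_c=D^{-1}(X+XK-KX)D,$$
whose pure part is $D^{-1}XD$. Neither wall is absorbed, so $\widehat X_t$ is conjugated by the subsequent letters and has blocks deleted at splits. It has the same superdiagonal as $X_t$, so its entry at each approaching crossing is zero. The subsequent letters are pure, so the pure part of $\widehat X_t$ has the same properties. Therefore this pure part, plus $1$, is the wall of $a$ in $z^c$, and it is never absorbed.

Thus $(z^c)^a$ has the same entries as $z$ away from $a$ and $c$. It is therefore compatible with $\sim_a$, which separates the strands at $a$. So $a$ is critical for $z^c$.
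\end{proof}

\begin{proposition}\label{rigid}
Every internal crossing of a rigid point is non-zero.
\end{proposition}

\begin{proof}
Smooth all non-zero crossings in $\widetilde P$, and mark each by a vertical {\it band} joining the two smoothed strands. The colours of $\sim_z$ are the components of the graph whose vertices are the smoothed strands and whose edges are the bands. Suppose that two smoothed strands of the same colour cross. Among all such pairs, choose a shortest chain of bands
$$p=r_0,\ r_1,\ \dots,\ r_k=q$$
joining two strands $p,q$ which cross. No other two of these strands cross.

{\it The case $k=1$.} Let the band come from the crossing $a$. By Lemmas \ref{wall} and \ref{inherit}, we may pinch all other non-zero crossings and still have a rigid point. Now the wall of $a$ meets only diagonal and signed permutation matrices. So it is an elementary matrix on the strands $p,q$, as long as they share a column. By (\ref{tree}) it reaches the nearest crossing of $p$ and $q$, and is absorbed there. This contradicts Lemma \ref{wall}.

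{\it The case $k\geq2$.} The $k+1$ strands and $k$ bands form a connected graph in the simply connected surface $\widetilde P$. Some cycle passes through a band, and every such cycle passes through all $k$ bands. Hence some face enclosed by the graph has all $k$ bands on its boundary.

The vertices on the boundary of this face are crossings and T-junctions, since strands end only on $\partial\widetilde P$. So the face has no reflex corners, and its vertical slices never merge or divide. It is thus a strip with one left end and one right end. Each band must be one of these ends, so $k=2$.

Put $r=r_1$. Say the left end is the band $a$, joining $r$ and $p$, and the right end is the band $c$, joining $r$ and $q$. One side of the strip runs along $r$. The other starts on $p$ and ends on $q$, so it passes through a crossing of $p$ and $q$, at a time $t$ with $a<t<c$. At that time $p,q,r$ share a column. Assume that $r$ is above $p$ and $q$; the other case is the same with the indices transposed.

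Pinch all non-zero crossings except $a$ and $c$. At time $t$, by (\ref{tree}), their walls are $1+xE_{rp}$ and $1+yE_{qr}$, with $x,y\neq0$. Take the colour of $r$ for $\sim_a$, and for $\sim_c$. As $a$ and $c$ are critical, the first omits $p$ and the second omits $q$. So (\ref{Pi}) gives
$$\Pi_t=\delta+xE_{rp},\qquad\Pi'_t=\delta'+yE_{qr},$$
with $\delta,\delta'$ diagonal. The $(q,p)$ entry of $\Pi'_t\Pi_t$ is $yx$, while that of $\Pi_t\Pi'_t$ is $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
Pinch safe crossings as long as there are any. This preserves the colouring, and ends at a rigid point. By Proposition \ref{rigid}, the remaining internal crossings are the non-zero ones. By Lemmas \ref{wall} and \ref{inherit}, they can all be pinched.
\end{proof}

\section{Spectral description of local systems on surfaces}\label{S4}

\paragraph{1. Stokes surfaces.}
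A basis $f$ gives a flag $B(f)$, spanned by its initial segments, and the opposite flag $C(f)$. A pair of flags has {\it relative position} $w\in S_m$ if it equals $(B(f),B(fw))$ for some $f$.

A {\it Stokes surface} is a compact connected oriented surface with finitely many boundary points labelled by permutations. Its objects are local systems with a flat flag on each component of the rest of the boundary, with the prescribed relative position across each labelled point. Write $\Delta$ for the longest permutation. We recover $\X^\circ_{m,\bS}$ by giving a circle with $n$ special points the word $\Delta^n$, and regarding a puncture as a circle with the empty word.

If $l(uv)=l(u)+l(v)$, a letter $uv$ can be replaced by the letters $u,v$, since the intermediate flag exists and is unique. This preserves splittings. Indeed, two split flags have a common adapted basis inside the summands, and the intermediate flag is a coordinate flag for it. So we may use the relations of the positive braid monoid, in which $\Delta^2$ is central.

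\paragraph{2. The diagram of a surface.}
Suppose that each boundary word is a non-empty concatenation of {\it pieces} $\Delta\gamma\Delta$, where $\gamma$ is a word in the $s_i$. Let $N$ be the total number of pieces. Assume that $N\geq2$, or that the surface is a triangle, with the single piece $\Delta\Delta\Delta$. Every basic surface is of this form, with each $\gamma$ empty or a reduced word for $\Delta$. Call the first letter $\Delta$ of each piece an {\it input}.

\begin{proposition}\label{model}
There is a diagram with $N$ lanes whose non-degenerate points, modulo the gauge group, form the groupoid of objects of this Stokes surface. An object is primitive if and only if its point has no external crossings.
\end{proposition}

\begin{proof}
Let the surface have genus $g$ and $b$ circles, and put $k=N+b+2g-2$. Let $\sigma$ be the permutation taking each input to the previous one on its circle. Write $\sigma$ as a product of $k$ transpositions generating a transitive group. This is possible: $N-1$ transpositions give an $N$-cycle, $b-1$ more divide it into the cycles of $\sigma$, and we append $2g$ copies of one transposition.

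Join the inputs by edges $e=1,\dots,k$ according to these transpositions, and order the edges at each input by their numbers. The thickening of this ribbon graph is our surface. The boundary path from $v$ back to $\sigma(v)$ is homotopic to the following path in the graph: take the first edge at $v$, then the next edge at the vertex reached, and so on. We call this path the lane of $v$. Each edge is traversed by two distinct lanes, in opposite directions.

At each input $v$ choose a basis $f^v$ such that the flags before and after $v$ are $C(f^v)$ and $B(f^v)$. These choices form a torsor for the gauge group. Orient the edges. The local system is then given by invertible matrices $g_e$, with $f^{v'}=f^vg_e$ for $e:v\to v'$.

Assign to $e$ a two-lane block, whose upper lane is the one running from $v$ to $v'$, with the word
$$(s_m\cdots s_1)(s_{m+1}\cdots s_2)\cdots(s_{2m-1}\cdots s_m).$$
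Each strand of $v$ crosses each strand of $v'$ once. The product of the letters is $\left(\begin{smallmatrix}g_e&\pm1\\1&0\end{smallmatrix}\right)$, where the entries of $g_e$ are, up to sign, the $m^2$ entries $z_j$ of the block. So the block contributes $g_e$ and $\pm g_e^{-1}$. The product of the contributions to the lane of $v$ is, up to sign, the transition matrix from $f^v$ to $f^{\sigma(v)}$.

Finally, append to this lane the one-lane block $\gamma=s_{i_1}\cdots s_{i_l}$ of the piece starting at $\sigma(v)$. The flags along $\gamma$ are uniquely of the form $B(f^{\sigma(v)}B_{i_1}(z_1)\cdots B_{i_j}(z_j))$. The last of them must be opposite to $C(f^v)$. This is exactly the non-degeneracy condition for the lane, which proves the first claim.

The surface $P$ is homotopy equivalent to the ribbon graph, and its lifted strands correspond to the basis vectors at the lifted inputs. A splitting partitions these vectors. A partition comes from a splitting if and only if all $g_e$ are pure and the flags along the words $\gamma$ are split. If a basis $f$ lies in the summands, then $B(fB_i(z))$ is split if and only if $z=0$ or $f_i,f_{i+1}$ lie in the same summand. Hence $\sim_z$ is the finest splitting.

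If there is one colour, no crossing is external. If there are several, all occur at each lifted input. Then each two-lane block, and each reduced word for $\Delta$, contains an external crossing.
\end{proof}

Together with Theorem \ref{pinch}, Lemma \ref{mut} and (\ref{chart}), this gives the following result. It includes Theorem \ref{A} for basic surfaces.

\begin{corollary}\label{Stokes}
On such a Stokes surface, the primitive objects are the union of the $n!$ charts ${\cal U}_\omega/(R^\times)^{Nm}=\Loc_1(\Gamma)$. These charts are connected by mutations.
\end{corollary}

\paragraph{3. Cutting.}
Let $K$ be a circle whose labels have product $1$ in $S_m$. Let $e$ be a simple arc from another circle to $K$, and $D$ the flag at its end on $K$. Cut along $e$ and label both copies $e^\pm$ by $\Delta$. An object $F$ whose flags are opposite along $e$ restricts to an object $F'$ on the cut surface.

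\begin{lemma}\label{cut}
Giving $F$ is equivalent to giving $F'$ and isomorphisms ${\rm gr}_iD^+\to{\rm gr}_iD^-$, $i=1,\dots,m$. The object $F$ is primitive if and only if $F'$ is.
\end{lemma}

\begin{proof}
The gluing isomorphism preserves two opposite flags. So it preserves the $m$ lines they determine, and these are identified with the ${\rm gr}_iD$. This proves the first claim.

A splitting of $F$ restricts to one of $F'$. Conversely, take the finest splitting of $F'$. Consider lifts of $e^+$ and $e^-$ joined by the boundary path around $K$. Each graded line of a split flag belongs to one summand, and crossing a label $w$ permutes these assignments by $w$. By the assumption on $K$, the $i$-th lines at $e^+$ and at $e^-$ lie in the same summand. So the gluing preserves each summand. The gluing loop and the fundamental group of the cut surface generate the fundamental group of the original one, which therefore permutes the summands. Each flag of $F$ is a translate of a flag of $F'$. So we get a splitting of $F$.
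\end{proof}

Across a labelled point, the graded lines of the two flags are canonically identified, up to the permutation. So, in Proposition \ref{model}, each graded line of each boundary flag is identified with a basis line at an input, that is, with the fiber of the line bundle at a vertex of $\Gamma$. By Lemma \ref{cut}, a chart for the cut surface then gives a chart for the original one, with $m$ more edges in the graph. The same applies to successive cuts.

\begin{proof}[Proof of Theorem \ref{A}]
Take a circle with $n\geq1$ special points. Let $K$ be a puncture, or another circle, with an even number $n'\geq0$ of special points. Choose a letter $\Delta$ on the first circle, with flags $B(f)$ and $C(f)$. For $w\in S_m$, replace it by the letters $w,\ w^{-1}\Delta$. Start the arc $e$ at the intermediate flag $B(fw)$.

For any flag $D$ there is a $w$ such that $B(fw)$ is opposite to $D$: choose the basis vectors one at a time, by the exchange lemma. So the $m!$ open substacks to which Lemma \ref{cut} applies cover the whole stack. After the cut, our letter has become
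$$w\cdot\Delta\cdot\Delta^{n'}\cdot\Delta\cdot(w^{-1}\Delta)=\Delta^{n'+3}$$
in the braid monoid. So the two circles have been replaced by one with $n+n'+2$ special points.

Merge in this way each circle having one special point with its own puncture or even circle. Then absorb the remaining punctures. Since $\bS$ is ample, the result is basic. Now apply Corollary \ref{Stokes} and Lemma \ref{cut}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Cut along the arc. We get one circle with two special points, and at least one puncture. This surface is ample, so Lemma \ref{cut} and Theorem \ref{A} apply.
\end{proof}

\section{The cluster structure and the deep locus}\label{S5}

Let $R=\C$, let $\bS$ be basic, and let $Z\subset\C^n$ be the set of non-degenerate points of its diagram.

\paragraph{1. The Kac--Moody group of a surface.}
Let $\Lambda$ be the graph whose vertices are the labels. Join $(\ell,i)$ to $(\ell,i+1)$. Join each $e$ to the last label of its upper lane and to the first label of its lower lane. Then $\Lambda$ is homotopy equivalent to $\bS$. Let $\rm G$ be the simply connected Kac--Moody group with the Dynkin diagram $\Lambda$.

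The diagram gives a word $i_1\cdots i_n$ in the labels. It is reduced. Indeed, the inversions of the two-lane block $e$ involve the simple root $\alpha_e$, which no earlier block affects. Each two-lane block permutes the simple roots of the lanes, so the final words $\gamma$ keep the word reduced.

We use the following theorem of Shen and Weng \cite[Theorems 1.1, 1.2]{SW}, on the slice of the double Bott--Samelson cell where the frozen variables at the left end equal $1$. Put
$$x_j=\Delta_{\omega_{i_j}}\bigl(B_{i_1}(z_1)\cdots B_{i_j}(z_j)\bigr),$$
a principal generalized minor in $\rm G$. Call $x_j$ frozen if $j$ is the last occurrence of its label. Then $\C[z]$, with the frozen variables inverted, is the cluster algebra with the initial cluster $(x_j)$ and the standard quiver of the word. Its arrows join only equal or adjacent labels.

\begin{lemma}\label{KM}
The spectrum of this cluster algebra is $Z$. Its initial torus is ${\cal U}_{\rm id}$, the chart of the left-to-right order.
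\end{lemma}

\begin{proof}
The formulas for pinching and sliding make sense in $\rm G$. Pinch there from left to right, with pivots $t_j$. Then $x_j$ is the product of the $t_l$ with $l\leq j$ and $i_l=i_j$.

At any time, project the sliding unipotent element to the Levi subgroup given by the current columns. This commutes with sliding through the current letters, and preserves the entries that they absorb. At a split, it deletes the off-diagonal block. At a merge it adds nothing, since the new label has not occurred yet. So the $t_j$ are also the pivots of the diagram.

It follows that $\det A_e$ is the frozen variable with the label $e$. The $i$-th leading minor of the product for a lane $\ell$ is the frozen variable with the label $(\ell,i)$, times a Laurent monomial in the $\det A_e$. Both claims follow.
\end{proof}

\begin{proposition}\label{tori}
Every ${\cal U}_\omega$ is a cluster torus.
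\end{proposition}

\begin{proof}
By Lemmas \ref{mut} and \ref{KM}, it suffices to consider an open set $Y$ as in (\ref{Y}) whose part $\{x\neq0\}$ is the torus of a seed $(x_j)$. The ring ${\cal O}(Z)$ is factorial, and cluster variables are irreducible \cite[Theorem 1.3]{GLS}. As $Y$ is affine, it is obtained from $Z$ by deleting all the divisors $\{x_j=0\}$ but one, say $\{x_k=0\}$. So $x_k$ is a unit times $x$ on $Y$.

Write the exchange relation as $x_kx_k'=u(1+\hat y_k)$, where $u$ and $\hat y_k$ are units on $Y$. Since $\hat y_k=-1$ at $x=0$, we have $\hat y_k=-(1+xy)^r$ for some $r\neq0$. Thus $y$ divides $x_k'$. By irreducibility, $x'_k$ is a unit times $y$. So $\{y\neq0\}$ is the torus of the mutated seed.
\end{proof}

\paragraph{2. Lifting seeds to covers.}
Take a finite connected Galois cover of $P$, with group $H$. Lift the lanes and blocks, ordering the lifts of each block arbitrarily. We get a diagram with a variety $\widehat Z$, to which Lemma \ref{KM} applies, and an embedding $Z\to\widehat Z$, $z\mapsto\hat z$. Its graph $\widehat\Lambda$ covers $\Lambda$, and its quiver is the induced cover. Its left-to-right pivots, and hence its initial cluster variables, restrict to those of $Z$.

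\begin{lemma}\label{lift}
Each cluster torus of $Z$ maps into a cluster torus of $\widehat Z$.
\end{lemma}

\begin{proof}
Let $\widehat Q\to Q$ be the cover of the mutable quivers, described by degrees in $H$ on the arrows of $Q$. By \cite[Section 6]{BIRS}, the quiver $Q$ of a reduced word has a rigid potential, each term of which involves just two adjacent labels. Every such term lifts to a closed cycle, so the potential is homogeneous of trivial degree. A rigid potential stays rigid under mutation, and its reduced quiver has no $2$-cycles \cite[Corollary 6.11, Proposition 8.1]{DWZ}.

Mutation of a potential can be done homogeneously. Give composite arrows the product degree, and reversed arrows the inverse degree. The reduction of \cite{DWZ} then uses linear changes among arrows of equal degree, and adds to an arrow paths of its own degree. So it removes only $2$-cycles which lift to $2$-cycles, and it leaves none. By induction, for each sequence of mutations of $Q$, the mutations at the corresponding fibers of $\widehat Q$ again produce a cover of the mutated quiver.

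In particular, all arrows between a vertex and a given fiber point the same way. The mutation formulas now show inductively that the variables $\hat y$ upstairs restrict to those downstairs, and that the cluster variables do so up to frozen monomials. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Primitive points lie in cluster tori by Corollary \ref{Stokes} and Proposition \ref{tori}.

Let $z$ be imprimitive. Pass to the cover on which $\pi_1$ fixes each of its colours. Let $\tau$ be the gauge transformation of $\widehat Z$ equal to $2$ on the strands of one colour and to $1$ on the others. It fixes $\hat z$. It acts non-trivially on $\widehat Z$, since it rescales the coordinate of an external crossing.

The element $\tau$ rescales the pivots, and hence the initial cluster variables. It rescales the two monomials of an exchange relation equally, since otherwise each of them would be divisible by the variable being exchanged. By induction it rescales all cluster variables. So it acts on each cluster torus by a non-trivial translation, and $\hat z$ lies in none of them. By Lemma \ref{lift}, $z$ is deep.

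Finally, an imprimitive point vanishes at all its external crossings. If the colours have multiplicities $m_\alpha$, each two-lane block has $m^2-\sum m_\alpha^2\geq2(m-1)$ of these, and each reduced word for $\Delta$ has at least $m-1$. An Euler characteristic count gives $t=2k+o$, where $k$ is the number of two-lane blocks and $o$ is the number of non-empty words $\gamma$. So the deep locus lies in finitely many coordinate subspaces of codimension at least $(m-1)t$.
\end{proof}

\paragraph{3. Remark: comparison with triangulation charts.}
The following is not used in the proofs. Pinch from left to right. When a two-lane block is reached, its matrix relates bases adapted to two pairs of opposite flags, $(B,C)$ and $(B',C')$. Afterwards the lanes carry bases adapted to $(B',C)$ and $(B,C')$. So the blocks cut $\bS$ into quadrilaterals and triangles. The pivots of a two-lane block are non-zero exactly when the solid minors meeting the first column or the last row of its matrix are. This says that the triple $(B,B',C')$ and the dual of the triple $(B,B',C)$ are generic in the sense of \cite{GK}.

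Thus ${\cal U}_{\rm id}$ is the chart of an ideal triangulation with some of its triples dualised, and dualising a triple is a cluster transformation \cite{GS}. The torus determines its exchange relations: $\hat y_k^{\pm1}$ are the only primitive monomials equal to $-1$ on $\{x_k=0\}$, and the coordinates of \cite{FG} have the same property. In this way the atlas of Theorem \ref{B} is the pull back of the Fock--Goncharov atlas.

\begin{thebibliography}{CGGS}
\bibitem[AB]{AB} D. Allegretti, T. Bridgeland, {\it The monodromy of meromorphic projective structures}, arXiv:1802.02505.
\bibitem[AO]{AO} C. Amiot, S. Oppermann, {\it Cluster equivalence and graded derived equivalence}, Doc. Math. 19 (2014).
\bibitem[Au]{Au} D. Auroux, {\it Fukaya categories of symmetric products and bordered Heegaard--Floer homology}, J. G\"okova Geom. Topol. 4 (2010).
\bibitem[BM]{BM} J. Beyer, G. Muller, {\it Deep points of cluster algebras}, arXiv:2403.15589.
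\bibitem[BIRS]{BIRS} A. Buan, O. Iyama, I. Reiten, D. Smith, {\it Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011).
\bibitem[CGGS]{CGGS} R. Casals, E. Gorsky, M. Gorsky, J. Simental, {\it Algebraic weaves and braid varieties}, Amer. J. Math. 146 (2024).
\bibitem[CGSS]{CGSS} M. Castronovo, M. Gorsky, J. Simental, D. Speyer, {\it Cluster deep loci and mirror symmetry}, arXiv:2402.16970.
\bibitem[De]{De} L. Demonet, {\it Categorification of skew-symmetrizable cluster algebras}, Algebr. Represent. Theory 14 (2011).
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, {\it Quivers with potentials and their representations I}, Selecta Math. 14 (2008).
\bibitem[EHK]{EHK} T. Ekholm, K. Honda, T. K\'alm\'an, {\it Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. 18 (2016).
\bibitem[FG]{FG} V. Fock, A. Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).
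\bibitem[GSW]{GSW} H. Gao, L. Shen, D. Weng, {\it Augmentations, fillings, and clusters}, arXiv:2008.10793.
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, {\it Factorial cluster algebras}, Doc. Math. 18 (2013).
\bibitem[GK]{GK} A. Goncharov, M. Kontsevich, {\it Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties}, arXiv:2108.04168.
\bibitem[GS]{GS} A. Goncharov, L. Shen, {\it Donaldson--Thomas transformations of moduli spaces of G-local systems}, Adv. Math. 327 (2018).
\bibitem[NS]{NS} S. Neville, J. Simental, {\it Mysterious points in keys but not trees}, arXiv:2603.17890.
\bibitem[SW]{SW} L. Shen, D. Weng, {\it Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021), arXiv:1904.07992.
\bibitem[T]{T} M. Tyler, {\it Locally acyclic surface type and finite type cluster algebras have no mysterious points}, arXiv:2608.21272.
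\end{thebibliography}
\end{document}
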